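\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Vlasov-Fokker-Planck equation: a short proof of the three regimes of the Landau coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one dimensional Vlasov-Fokker-Planck equation near a weakly unstable Maxwellian, with growth rate $\lambda$ and friction $\gamma$. Barr\'e and M\'etivier found that the cubic coefficient of the unstable manifold expansion has three regimes when $\lambda$ and $\gamma$ are small. We give a short proof of this result. It yields one asymptotic formula, with explicit constants, valid for any relative size of the two parameters. The second harmonic is controlled by a maximum principle in the velocity Fourier variable, and the singular term by dominated convergence in one positive integral. The stochastic stability of Landau poles follows from the same setting in a few lines.
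\end{abstract}

\section{Introduction}

A large system of particles with long range forces obeys the Vlasov equation as long as collisions can be ignored. The homogeneous equilibria of this equation respond to perturbations in an unusual way. A stable one shows Landau damping \cite{Landau}, at rates given by poles which are not eigenvalues. A weakly unstable one, with growth rate $\lambda$, is expected to saturate at the very small amplitude $\lambda^2$, because the wave traps the resonant particles \cite{ONeil}. Crawford \cite{Crawford} found the trace of this scaling in the unstable manifold expansion. In the equation
\begin{equation}\label{eq:amplitude}
\dot A=\lambda A+c_3|A|^2A+\dots
\end{equation}
for the amplitude of the mode, the Landau coefficient $c_3$ behaves as $-1/(4\lambda^3)$.

Barr\'e and M\'etivier \cite{BM} asked what happens when a Fokker-Planck operator of small strength $\gamma$ is added. They showed that simple Landau poles are limits of eigenvalues. Their main result is that $c_3$ has three regimes, separated by $\gamma\sim\lambda^3$ and $\gamma\sim\lambda^{3/4}$. Their argument splits $c_3$ into three terms and expands them on Hermite functions. Two of the resulting series are estimated through a saddle point analysis in four ranges of the index, completed by a Mellin transform. A further summation is needed to normalize the eigenvectors. For the remaining term, which comes from the second spatial harmonic, they refer to \cite[Appendix C.2]{thesis}. There the computation is redone with a Fourier transform in velocity, and meets comparable difficulties. (We rely on \cite{BM} for this description of \cite{thesis}.)

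Our purpose is to give a short and complete proof of the three regimes, in the following sharper form. The coefficient $c_3$ is that of \cite{BM}; its definition is recalled in Section~\ref{sec:manifold}.

\begin{theorem}\label{thm}
Let
\begin{equation}\label{eq:Phi}
\Phi(\lambda,\gamma)=\int_0^\infty\frac{\xi^2\,e^{-2\lambda\xi-2\gamma\xi^3/3}}{2\lambda+\gamma\xi^2}\,d\xi .
\end{equation}
When $\lambda\to0^+$ and $\gamma\to0^+$, with no condition on their relative size,
\begin{equation}\label{eq:main}
c_3\sim-\frac13\sqrt{\frac2\pi}-2\lambda\,\Phi(\lambda,\gamma).
\end{equation}
In particular $c_3<0$ for small $\lambda$ and $\gamma$, and:
\begin{itemize}
\item[i)] if $\gamma\ll\lambda^3$, then $c_3\sim-\frac14\lambda^{-3}$;
\item[ii)] if $\lambda^3\ll\gamma\ll\lambda^{3/4}$, then $c_3\sim-(2/3)^{2/3}\,\Gamma(1/3)\,\lambda\gamma^{-4/3}$;
\item[iii)] if $\lambda^{3/4}\ll\gamma$, then $c_3\to-\frac13\sqrt{2/\pi}$.
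\end{itemize}
\end{theorem}

The constants in ii) and iii), the sign in iii) and the two crossovers were not determined in \cite{BM}. As in that paper, $c_3$ is defined by matching powers of $A$. We do not construct the unstable manifold, and we prove nothing about the saturation amplitude.

The proof rests on two observations. First, in the velocity Fourier variable $\eta$, the response of a positive spatial harmonic to a force is a contraction for the supremum norm on the half line $\eta\ge0$, and it almost fixes the constants. This gives the normalization and the whole second harmonic without computing any integral. Second, the singular term is the integral of a positive function, whose limit can be read off after completing a square.

The representation we use is classical. The velocity Fourier transform goes back, for this operator, to Lenard and Bernstein \cite{LB}, and was used in \cite{SS,NBS,NB} to relate eigenvalues to Landau poles. Its integration along characteristics can be found in \cite{Bedrossian}, and an equivalent resolvent formula in \cite[Chapter 16]{BL}. It was applied to $c_3$ in \cite{thesis}. Kostin and Smirnov \cite{KS} recently used it, with the Maxwellian factored out as below, to write the stationary cubic response of noisy rotators as multiple integrals. The limit \eqref{eq:Phi} is also related to formal critical layer theory \cite{Hickernell,CS}. It is a Laplace transform of the kernel $\xi^2e^{-\gamma\xi^2(2\xi/3+y)}$ of Berk, Breizman and Pekker \cite{BBP}, and the factor $\Gamma(1/3)$ is familiar in that setting \cite{DG}. Our contribution is the way the estimates are obtained, and the uniform formula they give. No result of these papers is used in the proofs.

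Section~\ref{sec:setting} sets up the equation. Section~\ref{sec:linear} treats the linear problem, including the stochastic stability of Landau poles. Section~\ref{sec:nonlinear} proves Theorem~\ref{thm}, and Section~\ref{sec:conclusion} contains a few remarks. One elementary estimate is checked in the appendix.

\section{Setting}\label{sec:setting}

\subsection{The equation}

For $x\in\mathbb R/2\pi\mathbb Z$ and $v\in\mathbb R$, the phase space density $F$ solves
\[
\partial_tF+v\partial_xF-\partial_x\phi\,\partial_vF=\gamma\,\partial_v(vF+\partial_vF),\qquad
\partial_x^2\phi=c\Big(\int F\,dv-\frac1{2\pi}\Big),
\]
with $\gamma>0$ and an attractive coupling $c>0$. Put $M(v)=(2\pi)^{-1/2}e^{-v^2/2}$, $F=(M+f)/2\pi$ and $\kappa=c/2\pi$. Then
\begin{equation}\label{eq:f}
\partial_tf=-v\partial_xf+\gamma\,\partial_v(vf+\partial_vf)+\partial_x\phi\,\partial_v(M+f),\qquad
\partial_x^2\phi=\kappa\int f\,dv .
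\end{equation}
As in \cite{BM}, the Fourier coefficients of $f=\sum_kf_k(v)e^{ikx}$ are taken in $\mathcal H=L^2(\mathbb R,dv/M)$.

\subsection{Fourier variables}

We represent $f_k$ by
\[
u_k(\eta)=e^{\eta^2/2}\int e^{-i\eta v}f_k(v)\,dv .
\]
Up to a constant, this is the Bargmann transform of \cite{BM} at the point $-i\eta$. It sends the orthogonal basis $(-i\partial_v)^nM$ of $\mathcal H$, with squared norms $n!$, to the monomials $\eta^n$. Hence $\mathcal H$ becomes the space of entire functions $u=\sum\alpha_n\eta^n$ with $\|u\|^2=\sum n!\,|\alpha_n|^2<\infty$, and $|u(\eta)|\le e^{|\eta|^2/2}\|u\|$.

We shall solve each equation uniquely among all entire functions, and the solution will be of exponential type. Such functions belong to $\mathcal H$, and their class is stable under $\partial_\eta$ and under multiplication by $\eta$. So no question of domain arises.

Under the transform, $M$ becomes $1$, $\partial_v$ becomes $i\eta$, and $v$ becomes $i(\partial_\eta-\eta)$. Equation \eqref{eq:f} therefore reads
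\begin{equation}\label{eq:u}
\partial_tu_k=L_ku_k-\eta\sum_{l\ne0}l\,\phi_l\,u_{k-l},\qquad \phi_l=-\frac{\kappa}{l^2}\,u_l(0),
\end{equation}
where
\[
D_k=(k-\gamma\eta)\partial_\eta-k\eta,\qquad L_0=D_0,\qquad L_ku=D_ku+\frac\kappa k\,u(0)\,\eta\quad(k\ne0).
\]
Since $f$ is real, $u_{-k}=u_k^*$, where $u^*(\eta)=\overline{u(-\bar\eta)}$.

\section{Linear study}\label{sec:linear}

\subsection{The resolvent and a maximum principle}

Set
\[
\tau(t)=\int_0^te^{-\gamma r}dr,\qquad \sigma(t)=\int_0^t\tau(r)\,dr=\frac{t-\tau(t)}{\gamma}.
\]
As $\gamma$ decreases to $0$, these functions increase to $t$ and $t^2/2$. Since $\tau\le1/\gamma$, it follows that
\begin{equation}\label{eq:sigma}
\sigma(t)\ge t/\gamma_0-1/\gamma_0^2\qquad\text{whenever }0<\gamma\le\gamma_0 .
\end{equation}

\begin{prop}\label{prop:R}
Let $k\ge0$ and $\Re\mu>-k^2/\gamma$. Then $\mu-D_k$ is a bijection of the space of entire functions. Its inverse preserves exponential type and is given by
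\begin{equation}\label{eq:R}
R_k(\mu)S(\eta)=\int_0^\infty e^{-\mu t-k^2\sigma(t)-k\eta\tau(t)}\,S\big(\eta e^{-\gamma t}+k\tau(t)\big)\,dt .
\end{equation}
\end{prop}

\begin{proof}
Write the integrand as $e^{-\mu t}P_tS(\eta)$. Direct differentiation gives $\partial_tP_tS=D_kP_tS=P_tD_kS$. By \eqref{eq:sigma},
\[
|P_tS(\eta)|\le e^{-k^2t/\gamma}\;e^{k^2/\gamma^2+k|\eta|/\gamma}\max_{|\zeta|\le|\eta|+k/\gamma}|S(\zeta)| .
\]
So the integral converges locally uniformly in $\eta$ and preserves exponential type. Integrating $\partial_t(e^{-\mu t}P_tS)$ over $t>0$ gives $(\mu-D_k)R_k(\mu)S=R_k(\mu)(\mu-D_k)S=S$.
\end{proof}

A force acts through multiplication by $\eta$, so we introduce, for $k\ge1$,
\[
T_k(\mu)u=R_k(\mu)(k\eta u).
\]
Applying $R_k(\mu)$ to the identity $(\mu-D_k)1=\mu+k\eta$ gives
\begin{equation}\label{eq:T1}
T_k(\mu)1=1-\mu R_k(\mu)1 .
\end{equation}
We write $\|u\|_+=\sup_{\eta\ge0}|u(\eta)|$.

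\begin{prop}[Maximum principle]\label{prop:max}
Let $k\ge1$, $\mu>0$ and $\gamma\le1$. For every entire function $u$ and every constant $\alpha$,
\[
\|T_k(\mu)u-\alpha\|_+\le\|u-\alpha\|_++e\mu|\alpha| .
\]
\end{prop}

\begin{proof}
For $\eta\ge0$, formula \eqref{eq:R} averages values of $S$ on $[0,\infty)$ against a positive weight. The same is then true of $T=T_k(\mu)$. On this half line, \eqref{eq:sigma} gives $0\le R_k(\mu)1\le\int_0^\infty e^{1-t}dt=e$. By \eqref{eq:T1}, we have there $0\le T1\le1$ and $|T1-1|\le e\mu$. Hence
\[
|Tu-\alpha|\le|T(u-\alpha)|+|\alpha|\,|T1-1|\le\|u-\alpha\|_++e\mu|\alpha|.\qedhere
\]
\end{proof}

\subsection{Eigenvalues and Landau poles}

Let $\Re\mu>-1/\gamma$. By Proposition~\ref{prop:R}, the equation $L_1u=\mu u$ is equivalent to $u=\kappa u(0)\,T_1(\mu)1$. Thus $\mu$ is an eigenvalue of $L_1$ if and only if it is a zero of
\begin{equation}\label{eq:disp}
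\Lambda(\gamma,\mu)=1-\kappa\,\big(T_1(\mu)1\big)(0)=1-\kappa\int_0^\infty\tau(t)\,e^{-\mu t-\sigma(t)}dt ,
\end{equation}
and the eigenspace is then spanned by $T_1(\mu)1$. The Landau poles are the zeros, with negative real part, of the entire function
\[
\Lambda_0(\mu)=1-\kappa\int_0^\infty t\,e^{-\mu t-t^2/2}dt .
\]

\begin{prop}[Stochastic stability]
Fix $\kappa$. Every zero of $\Lambda_0$, simple or not, is a limit of eigenvalues of $L_1$ as $\gamma\to0^+$. Conversely, every finite limit of such eigenvalues is a zero of $\Lambda_0$.
\end{prop}

\begin{proof}
For $|\mu|\le r$ and $\gamma\le1/(r+1)$, the integrand in \eqref{eq:disp} is bounded by $t\,e^{(r+1)^2-t}$, by \eqref{eq:sigma}. Dominated convergence shows that $\Lambda(\gamma,\cdot)\to\Lambda_0$ uniformly on each disc. Since $\Lambda_0(\mu)\to1$ as $\mu\to+\infty$, the limit is not identically zero, and Hurwitz's theorem applies.
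\end{proof}

\subsection{The unstable eigenvector and its adjoint}

From now on $\lambda>0$ is an eigenvalue of $L_1$. We take $\lambda$ and $\gamma$ as small independent parameters, and $\kappa$ is fixed by $\Lambda(\gamma,\lambda)=0$. All constants implied by $O(\cdot)$ are absolute. Define
\[
G=-T_1(\lambda)1,\qquad \ell(u)=\big(R_1(\lambda)u\big)(0).
\]
The potential of the eigenvector $G$ is $-\kappa G(0)=1$, which is the normalization of \cite{BM}. Proposition~\ref{prop:max} gives
\begin{equation}\label{eq:Gsmall}
\|G+1\|_+\le e\lambda,\qquad \ell(\eta)=1/\kappa=-G(0)=1+O(\lambda).
\end{equation}

To make $G$ and $\ell$ explicit, take $s=\tau(t)$ as the variable in \eqref{eq:R}. Then $ds=(1-\gamma s)\,dt$, and
\[
\lambda t+\sigma(t)=\int_0^s\frac{\lambda+r}{1-\gamma r}\,dr=\frac{s^2}2+\int_0^s\frac{\lambda+\gamma r^2}{1-\gamma r}\,dr .
\]
Using \eqref{eq:T1} for $G$, we obtain
\begin{equation}\label{eq:Gl}
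\ell(u)=\int_0^\infty u(s)\,m(s)\,ds,\qquad G(\eta)=-1+\lambda\int_0^\infty e^{-\eta s}m(s)\,ds ,
\end{equation}
where $m(s)=e^{-s^2/2}w(s)$, with $w(s)=0$ for $s\ge1/\gamma$ and
\begin{equation}\label{eq:w}
w(s)=\frac1{1-\gamma s}\exp\Big(-\int_0^s\frac{\lambda+\gamma r^2}{1-\gamma r}\,dr\Big)\qquad\text{for }0\le s<1/\gamma .
\end{equation}
The following bounds are checked in the appendix.

\begin{lemma}\label{lem:w}
Let $\gamma\le1/2$ and $s\ge0$.
\begin{itemize}
\item[(a)] $0\le w(s)\le e^{2}\,e^{-\lambda s-\gamma s^3/3}$.
\item[(b)] If $\gamma s\le1/2$, then $-\ln w(s)=\big(1+O(\gamma s)\big)\big(\lambda s+\gamma s^3/3\big)+O(\gamma s)$.
\end{itemize}
\end{lemma}

\begin{prop}\label{prop:adjoint}
Up to a factor, $\ell$ is the only bounded linear form on $\mathcal H$ such that $\ell\circ L_1=\lambda\ell$. Moreover $\ell(G)\to-\sqrt{\pi/2}$ as $\lambda,\gamma\to0^+$.
\end{prop}

\begin{proof}
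The form is bounded because $m$ is integrable with bounded support. By \eqref{eq:Gsmall},
\[
\ell\big((\lambda-L_1)u\big)=u(0)-\kappa u(0)\,\ell(\eta)=0 .
\]
If $\ell'$ is another such form, testing it on $u=R_1(\lambda)S$ gives $\ell'(S)=\kappa\ell'(\eta)\,\ell(S)$ for all polynomials $S$, and these are dense. Finally, since $m\ge0$, \eqref{eq:Gsmall} gives $\ell(G)=-(1+O(\lambda))\int_0^\infty m$. By Lemma~\ref{lem:w}, $w$ is bounded by $e^2$ and tends to $1$ pointwise. So $\int_0^\infty m\to\sqrt{\pi/2}$.
\end{proof}

\section{Non linear analysis}\label{sec:nonlinear}

\subsection{The unstable manifold expansion}\label{sec:manifold}

Following \cite{Crawford,BM}, the unstable manifold is parametrized by the projection $A=\ell(u_1)/\ell(G)$ on the eigenvector. In accordance with translation invariance, it is expanded as
\[
u_1=AG+O(|A|^3),\qquad u_0=|A|^2H_0+O(|A|^4),\qquad u_2=A^2H_2+O(|A|^4),
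\]
and $u_k=O(|A|^k)$ for $k\ge3$. To leading order, $\phi_1=A$ and $\phi_2=pA^2$, with $p=-\kappa H_2(0)/4$. The quadratic terms of \eqref{eq:u} for $k=0$ and $k=2$ give
\begin{align}
(2\lambda-D_0)H_0&=\eta\,(G-G^*),\label{eq:H0}\\
(2\lambda-D_2)H_2&=-\eta\,(G+2p).\label{eq:H2}
\end{align}
For $k=1$, the cubic term is $\eta\,(-H_0+H_2-2pG^*)\,|A|^2A$. Applying $\ell$ yields \eqref{eq:amplitude}, with
\begin{equation}\label{eq:c3}
c_3=\frac{I_1+I_2+I_3}{\ell(G)},\qquad I_1=-\ell(\eta H_0),\quad I_2=\ell(\eta H_2),\quad I_3=-2p\,\ell(\eta G^*).
\end{equation}
Equations \eqref{eq:H0}--\eqref{eq:c3} are the definition of $c_3$, and $I_j/\ell(G)$ is the term called $c_3^{(j)}$ in \cite{BM}.

To treat all regimes at once, we put
\[
\eps=\max(\lambda,\gamma^{1/3}),\qquad a=\lambda/\eps,\qquad b=\gamma/\eps^3 .
\]
Then $\eps\to0$, and $(a,b)$ stays in the compact set $K=\{a,b\ge0:\ \max(a,b)=1\}$. On $K$, the integrand defining $\Phi(a,b)$ is at most $\xi^2e^{-2\xi}+e^{-2\xi^3/3}$. So $\Phi$ is continuous and positive on $K$. By scaling,
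\begin{equation}\label{eq:scaling}
\Phi(\lambda,\gamma)=\eps^{-4}\,\Phi(a,b).
\end{equation}

\subsection{The second harmonic}

\begin{prop}\label{prop:second}
For small $\lambda$ and $\gamma$, equation \eqref{eq:H2} with $p=-\kappa H_2(0)/4$ has a unique solution, and
\[
I_2=\frac23+O(\lambda),\qquad I_3=-\frac13+O(\lambda\eps^{-2}).
\]
\end{prop}

\begin{proof}
With $T=T_2(2\lambda)$, equation \eqref{eq:H2} reads $H_2=-\frac12TG-p\,T1$. By Proposition~\ref{prop:max} and \eqref{eq:Gsmall}, we have $TG=-1+O(\lambda)$ and $T1=1+O(\lambda)$, uniformly on $[0,\infty)$. The condition $p=-\kappa H_2(0)/4$ therefore has the unique solution
\[
p=\frac{\kappa\,(TG)(0)}{8-2\kappa\,(T1)(0)}=-\frac16+O(\lambda).
\]
Hence $\|H_2-\frac23\|_+=O(\lambda)$. Since $I_2=(T_1(\lambda)H_2)(0)$, Proposition~\ref{prop:max} gives the first claim.

For the second, \eqref{eq:Gl} and the bound $w\le e^2$ show that, for real $\eta$,
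\[
0\le G^*(\eta)+1=\lambda\int_0^\infty e^{\eta s-s^2/2}\,w(s)\,ds\le e^2\sqrt{2\pi}\,\lambda\,e^{\eta^2/2}.
\]
Thus $\ell(\eta G^*)=-\ell(\eta)+O\big(\lambda\int_0^\infty\eta\,w(\eta)\,d\eta\big)$. The last integral is $O(\eps^{-2})$ by Lemma~\ref{lem:w}(a). So $\ell(\eta G^*)=-1+O(\lambda\eps^{-2})$, and we multiply by $-2p=\frac13+O(\lambda)$.
\end{proof}

\subsection{The spatial mean}

\begin{prop}\label{prop:mean}
As $\lambda,\gamma\to0^+$, we have $I_1\sim\sqrt{2\pi}\,\lambda\,\Phi(\lambda,\gamma)$.
\end{prop}

\begin{proof}
We solve \eqref{eq:H0} by \eqref{eq:R} with $k=0$, in the variable $r=\tau(t)$. With $q=e^{-\gamma t}=1-\gamma r$, so that $dr=q\,dt$, this gives
\[
H_0(\eta)=\eta\int_0^{1/\gamma}q^{2\lambda/\gamma}\,(G-G^*)(q\eta)\,dr .
\]
The constant term of $G$ in \eqref{eq:Gl} cancels in $G-G^*$. We are left with the integral of a nonnegative function:
\begin{equation}\label{eq:I1}
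I_1=\lambda\int_0^{1/\gamma}\!\!\int_0^\infty\!\!\int_0^\infty q^{2\lambda/\gamma}\,\eta^2\,\big(e^{q\eta s}-e^{-q\eta s}\big)\,m(\eta)\,m(s)\,ds\,d\eta\,dr .
\end{equation}
Complete the square,
\[
q\eta s-\tfrac12\eta^2-\tfrac12s^2=-\tfrac12(1-q^2)\eta^2-\tfrac12(s-q\eta)^2,
\]
and substitute $\eta=\xi/\eps$, $r=y/\eps$ and $s=q\eta+z$. Then $q=1-b\eps^2y$, and
\begin{equation}\label{eq:I1scaled}
\frac{\eps^4I_1}{\lambda}=\iiint\xi^2\,q^{2\lambda/\gamma}\,e^{-(1+q)b\xi^2y/2}\,w(\eta)\,w(s)\,\big(1-e^{-2q\eta s}\big)\,e^{-z^2/2}\,d\xi\,dy\,dz ,
\end{equation}
over the region where $\xi$, $y$, $q$ and $s$ are positive.

We now apply dominated convergence. In this region $q^{2\lambda/\gamma}\le e^{-2ay}$. By Lemma~\ref{lem:w}(a), $w(\eta)\,w(s)\le e^4e^{-a\xi-b\xi^3/3}$. Since $a=1$ or $b=1$, the integrand is at most
\[
e^4\,\xi^2\,\big(e^{-\xi-2y}+e^{-\xi^3/3-\xi^2y/2}\big)\,e^{-z^2/2}.
\]
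This function does not depend on the parameters. It is integrable on $\{\xi,y>0,\ z\in\mathbb R\}$, as one sees by integrating first in $y$.

Take any sequence of parameters with $\eps\to0$ and $(a,b)\to(a_0,b_0)\in K$, and fix $\xi,y>0$ and $z\in\mathbb R$. Then $q\to1$ and $\eps s\to\xi$. So the point eventually lies in the region, and $q\eta s\to\infty$. Also $q^{2\lambda/\gamma}\to e^{-2a_0y}$. Since $\gamma\eta$ and $\gamma s$ tend to $0$, Lemma~\ref{lem:w}(b) shows that $w(\eta)$ and $w(s)$ both tend to $e^{-a_0\xi-b_0\xi^3/3}$. Hence \eqref{eq:I1scaled} tends to
\[
\sqrt{2\pi}\int_0^\infty\!\!\int_0^\infty\xi^2\,e^{-(2a_0+b_0\xi^2)y}\,e^{-2a_0\xi-2b_0\xi^3/3}\,dy\,d\xi=\sqrt{2\pi}\,\Phi(a_0,b_0).
\]
By \eqref{eq:scaling}, $I_1/(\lambda\Phi(\lambda,\gamma))\to\sqrt{2\pi}$ along this sequence. As $K$ is compact, every sequence with $\eps\to0$ has a subsequence of this kind, and the result follows.
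\end{proof}

\noindent{\bf Remark:} Expanding the exponentials in \eqref{eq:I1} gives
\[
I_1=2\lambda\sum_{j\ \mathrm{odd}}\frac{\ell(\eta^j)\,\ell(\eta^{j+2})}{j!\,\big(2\lambda+(j+1)\gamma\big)} .
\]
This is the series studied in \cite{BM}, where $\ell(\eta^j)$ is written $\gamma^{-j-1}J_j(1/\gamma,-\lambda/\gamma)$.

\subsection{The three regimes}

\begin{proof}[Proof of Theorem~\ref{thm}]
By \eqref{eq:scaling}, $\lambda\Phi(\lambda,\gamma)$ lies between two positive multiples of $\lambda\eps^{-4}$. The errors in Proposition~\ref{prop:second} are negligible compared with it, so
\[
I_1+I_2+I_3=\frac13+\big(1+o(1)\big)\sqrt{2\pi}\,\lambda\,\Phi(\lambda,\gamma).
\]
Both terms are positive. Dividing by $\ell(G)\to-\sqrt{\pi/2}$ gives \eqref{eq:main}.

If $\gamma\ll\lambda^3$, then $\eps=\lambda$ and $(a,b)\to(1,0)$. Since $\Phi(1,0)=1/8$, we get $2\lambda\Phi(\lambda,\gamma)\sim\frac14\lambda^{-3}$, which proves i).

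In the other two cases $\lambda^3\ll\gamma$, so $\eps=\gamma^{1/3}$ and $(a,b)\to(0,1)$. Then
\[
2\lambda\Phi(\lambda,\gamma)\sim2\lambda\gamma^{-4/3}\int_0^\infty e^{-2\xi^3/3}d\xi=(2/3)^{2/3}\,\Gamma(1/3)\,\lambda\gamma^{-4/3}.
\]
This tends to infinity if $\gamma\ll\lambda^{3/4}$ and to zero if $\lambda^{3/4}\ll\gamma$, which proves ii) and iii).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\begin{enumerate}
\item Formula \eqref{eq:main} also describes the two crossovers. If $\gamma/\lambda^3\to\beta\in(0,\infty)$, then $\lambda^3c_3\to-2\Phi(1,\beta)$. If $\lambda\gamma^{-4/3}\to\beta\in(0,\infty)$, then $c_3\to-\frac13\sqrt{2/\pi}-(2/3)^{2/3}\,\Gamma(1/3)\,\beta$.

\item The constant in regime iii) can be compared with thermal equilibrium. Expanding the Poisson equation for a density proportional to $e^{-\phi}$ gives $\phi_2\simeq-\phi_1^2/6$ and $1-1/\kappa\simeq|\phi_1|^2/3$. By \eqref{eq:Gl}, $1-1/\kappa\sim\lambda\sqrt{\pi/2}$. So the equilibrium value $|\phi_1|^2\simeq3\lambda\sqrt{\pi/2}$ agrees with $-\lambda/c_3$.

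\item In the three regimes, $\sqrt{-\lambda/c_3}$ is of order $\lambda^2$, $\gamma^{2/3}$ and $\lambda^{1/2}$. These are the saturation amplitudes conjectured in \cite{BM}. Proving that conjecture would require control of the dynamics beyond the cubic term, which we have not attempted.
\end{enumerate}

\appendix
\section{The weight $w$}

\begin{proof}[Proof of Lemma~\ref{lem:w}]
We may assume $s<1/\gamma$. Writing the prefactor in \eqref{eq:w} as an exponential,
\[
-\ln w(s)=\int_0^s\frac{\lambda+\gamma(r^2-1)}{1-\gamma r}\,dr .
\]
We have $(r^2-1)/(1-\gamma r)\ge r^2-2$. For $r\ge1$ this holds because $0<1-\gamma r\le1$, and for $r\le1$ because $1-\gamma r\ge1/2$. Hence $-\ln w(s)\ge\lambda s+\gamma s^3/3-2\gamma s$, and (a) follows from $\gamma s<1$. For (b), insert $1/(1-\gamma r)=1+O(\gamma s)$ and $\ln(1-\gamma s)=O(\gamma s)$ in \eqref{eq:w}.
\end{proof}

\end{document}
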